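# Fidelity decay for local perturbations: Decay exponents beyond ray theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fidelity decay exponent of a large billiard perturbed by a piston of arbitrary width $w$ and depth $h$, at arbitrary wavelength $\lambda$ and with diffraction included to all orders. We prove that it equals an elementary sum over the waveguide modes of the piston, up to an error of order $(\lambda/w)\ln(w/\lambda)$. This bound is uniform in $h$, and its order is optimal. The known ray formula follows, with an error bound, for $h\ll w^2/\lambda$. For deeper pistons it fails qualitatively: at fixed frequency the exponent has no limit as $h\to\infty$ whenever $w>\lambda/2$. For $w\approx\lambda$ we obtain an exact resonance formula whose periods differ from those of ray theory.

## I. Introduction

The fidelity, or Loschmidt echo, compares the evolution of a state under two slightly different Hamiltonians [1,2]. For a chaotic billiard with a strong local boundary deformation, Goussev and Richter [3] found decay at twice the classical escape rate $\gamma$ through the deformed segment. Goussev *et al.* [4] extended this to $M(t)\approx e^{-\kappa\gamma t}$, where $\kappa$ oscillates with the depth of the deformation and tends to 2.

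Köber, Kuhl, Stöckmann, Goussev, and Richter [5] observed these oscillations in a microwave billiard with a piston, and derived a ray formula for $\kappa$ at any ratio $h/w$. Their theory requires $w\gg\lambda$ and has no error estimate. For $w\approx\lambda$ the measured period disagreed with it, and they left the diffractive regime open.

A second line of work uses random waves and random matrices [6–8]. Gorin and López Vázquez [8], building on Ref. [7], expressed the fidelity amplitude for any perturbation of a random Hamiltonian through effective transmission coefficients. These coefficients are inputs to that theory, which does not give their dependence on $w$, $h$, and $\lambda$.

Here we solve the piston problem in wave theory. Several ingredients are known. Expressing a decay rate through the trace of a scattering operator goes back to the impact theory of line broadening [9]. Reducing groove scattering to an equation on the aperture is standard [10]. Persistent oscillations of scattering coefficients with the length of a side branch occur in waveguides [11], and leading high-frequency trace asymptotics are known for fixed smooth convex obstacles [12]. Our main result is a trace asymptotics with an optimal remainder that is uniform in the piston depth, and therefore holds through every resonance.

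Section II defines the system, and Sec. III gives the exact exponent. Section IV evaluates it for wide, deep, and narrow pistons. We conclude in Sec. V. The proofs are in the Appendixes.

## II. Setup

We set $\hbar=2m=1$, $E=k^2$, and $k=2\pi/\lambda$. The billiard is a fixed bounded domain, dilated by a factor $L$ about an interior point of a straight wall. Near that point it occupies $y>0$. The piston adds the rectangle $0<x<w$, $-h<y\le0$, which does not scale with $L$. Let $H$ and $H'$ be the Dirichlet Hamiltonians without and with the piston. Their real normalized eigenfunctions are $\psi_a,\psi_b'$, with energies $E_a,E'_b$.

As in Ref. [5], we average the amplitude before squaring:

$$
M(t)=|f(t)|^2,\qquad f(t)=\frac1{\mathcal N}\sum_a\chi(E_a)e^{iE_at}\langle\psi_a,e^{-iH't}\psi_a\rangle. \tag{1}
$$

Here $\psi_a$ is extended by zero, $\chi\ge0$ is a continuous window with compact support in $E>0$, and $\mathcal N=\sum_a\chi(E_a)$.

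For area $A$, the Heisenberg time is $t_H=A/2$ and the escape rate is $\gamma=2kw/\pi A$. Their product is

$$
\nu=\gamma t_H=2w/\lambda .
$$

After integration over the entry point, the ray formula of Ref. [5] reads

$$
\kappa_{\rm ray}=2-2\,{\rm Re}\sum_{m\ge0}\int_0^{\pi/2}d\theta\cos\theta\,(1-2|x_m|)_+\,e^{i\Phi_m}, \tag{2}
$$

where $x_m=m-(h/w)\tan\theta$ and $\Phi_m=2k(h\cos\theta+mw\sin\theta)$.

Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. For operators, ${\rm Re}\,Z=(Z+Z^\dagger)/2$ and ${\rm Im}\,Z=(Z-Z^\dagger)/2i$. The positive constants $C,c$ are absolute unless stated otherwise.

## III. Theory

### A. Scattering by the piston

Consider the piston in an infinite wall. Let $\varphi=\sum_{n\ge1}\varphi_ns_n$ be the field on the aperture, with $s_n=\sqrt{2/w}\sin(n\pi x/w)$. Finite energy means $\sum n|\varphi_n|^2<\infty$. Equivalently, the extension of $\varphi$ by zero lies in $H^{1/2}(\mathbb R)$ [13]. Aperture operators are understood as forms on this space.

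Let $\hat\varphi$ be the unitary Fourier transform. Put $\beta(\xi)=\sqrt{k^2-\xi^2}$, with nonnegative real and imaginary parts, and $\beta_n=\beta(n\pi/w)$. Define

$$
\langle\varphi,\Lambda\varphi\rangle=\int_{\mathbb R}\beta|\hat\varphi|^2d\xi,\qquad
Ys_n=Y_ns_n,\quad Y_n=i\beta_n\cot\beta_nh,\qquad Z=\Lambda+Y. \tag{3}
$$

The modes $n<\nu$ propagate. The others have ${\rm Im}\,Y_n\ge|\beta_n|$. We denote the projections onto these two sets by $P$ and $Q$.

Let $W\varphi$ be the restriction of $\sqrt\beta\,\hat\varphi$ to $|\xi|<k$. Then ${\rm Re}\,Z=W^\dagger W\equiv G$. The operator $G$ has finite trace, and $W$ is injective because $\hat\varphi$ is entire.

For a flux-normalized incident amplitude $a(\xi)$, the field in $y>0$ has Fourier transform

$$
\beta^{-1/2}a\,(e^{-i\beta y}-e^{i\beta y})+\hat\varphi\,e^{i\beta y}.
$$

Inside the piston the field is $\sum_n\varphi_ns_n\sin[\beta_n(y+h)]/\sin\beta_nh$. Matching normal derivatives gives $Z\varphi=2W^\dagger a$. The outgoing amplitude is therefore $-Sa$, with

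$$
S=1-2WZ^{-1}W^\dagger. \tag{4}
$$

Appendix A shows that $Z^{-1}$ exists and is continuous in all parameters, including at the poles of $Y$. The identity ${\rm Re}\,Z^{-1}=(Z^\dagger)^{-1}GZ^{-1}$ makes $S$ unitary.

### B. The decay exponent

Define

$$
\kappa=\frac1\nu\|1-S\|_2^2=\frac2\nu{\rm Re\,Tr}(1-S)=\frac4\nu{\rm Re\,Tr}(GZ^{-1}). \tag{5}
$$

**Theorem 1.** For every $w$, $h$, and $\chi$,

$$
\lim_{t\to\infty}\lim_{L\to\infty}\frac{t_H}{t}\,[1-M(t)]=\frac{\int\chi\,\nu\kappa\,dE}{\int\chi\,dE}. \tag{6}
$$

For a narrow window, the echo thus begins to decay as $1-\kappa\gamma t$. The proof (Appendix B) uses neither rays nor statistical assumptions.

To continue to times with $\gamma t\sim1$, we adopt the usual random-matrix description of a chaotic cavity. Reference [8] [Eqs. (11), (22), and (23) there] gives, with $\tau=t/t_H$,

$$
f=\left\langle\prod_j\frac{1-T_j\mu_0}{\sqrt{(1+T_j\mu_+)(1+T_j\mu_-)}}\right\rangle. \tag{7}
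$$

The average is over nonnegative $\mu_0,\mu_\pm$ with $\mu_0+(\mu_++\mu_-)/2=\tau$, with a probability density independent of the $T_j$. In that model $1-T_j$ is the amplitude for one scattering by the perturbation in channel $j$. We accordingly identify the $T_j$ with the eigenvalues of $1-S$, so that Eq. (7) has no free parameter.

Now $|T_j|\le2$ and $\sum_j|T_j|^2=\nu\kappa$. For $\tau\le1/8$, apply $|\ln(1+z)-z|\le|z|^2$, valid for $|z|\le1/2$, to each factor. This gives

$$
\left|f\,e^{\tau{\rm Tr}(1-S)}-1\right|\le e^{2\kappa(\gamma t)^2/\nu}-1. \tag{8}
$$

Hence $M\approx e^{-\kappa\gamma t}$ as long as the right side is small. Beyond that range Eq. (7) should be used. Only Eqs. (7) and (8) depend on the random-matrix hypothesis.

## IV. Results and Discussion

### A. Wide pistons

**Theorem 2.** For all $\nu\ge2$ and all $h>0$,

$$
\Big|{\rm Tr}(1-S)-\sum_{1\le n<\nu}\big(1-e^{2i\beta_nh}\big)\Big|\le C\ln\nu. \tag{9}
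$$

In particular,

$$
\boxed{\ \kappa=\frac4\nu\sum_{1\le n<\nu}\sin^2\!\Big(kh\sqrt{1-n^2/\nu^2}\Big)+O\!\Big(\frac{\ln\nu}{\nu}\Big)\ } \tag{10}
$$

uniformly in $h$. For every sufficiently large $\nu$, the supremum over $h$ of the error in Eq. (10) is at least $c\ln\nu/\nu$.

The proof is in Appendix C. Edge diffraction is not small in operator norm, so we do not expand in the number of diffraction events. We show instead that it is appreciable only on a subspace of dimension $O(\ln\nu)$, whose contribution is limited by unitarity.

**Theorem 3.** For all $\nu\ge2$ and $h>0$,

$$
|\kappa-\kappa_{\rm ray}|\le C\left[\frac{\ln\nu}{\nu}+\Big(\frac{h\lambda}{w^2}\Big)^{2/3}\right]. \tag{11}
$$

At fixed $w$ and $\lambda$, $\kappa_{\rm ray}\to2$ as $h\to\infty$.

This derives the formula of Ref. [5] from the wave equation (Appendix D). It also exposes a second condition besides $w\gg\lambda$, namely a large Fresnel number $w^2/h\lambda$.

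### B. Deep pistons

**Theorem 4.** Fix $w$ and $\lambda$.

1. The limit of $\kappa$ as $h\to\infty$ exists if and only if $w\le\lambda/2$.
2. For $\nu\ge2$, $\liminf_{h\to\infty}\kappa\le C\ln\nu/\nu$.
3. For $\nu\ge2$ outside a countable set, $\limsup_{h\to\infty}\kappa\ge4-C\ln\nu/\nu$. As $\nu\to\infty$ outside this set, the limiting distribution over $h$ of $\sqrt{\nu/2}\,(\kappa-2)$ tends to a standard Gaussian.

The proof is in Appendix E. At fixed frequency the escape-rate value 2 is thus only the center of persistent fluctuations, whose standard deviation is asymptotically $\sqrt{\lambda/w}$. There are arbitrarily deep wide pistons that cause almost no decay.

These statements take the cavity size to infinity first, and require a window narrow enough to resolve the phases $\beta_nh$. If instead $h\to\infty$ with a fixed window, the oscillating terms in Eq. (10) average out, leaving $2+O(\ln\nu/\nu)$.

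### C. Narrow pistons

For $\lambda/2<w\le3\lambda/2$, at most one mode of each parity propagates. Appendix A then gives the exact expression

$$
\kappa=\kappa_0-\frac2\nu\,{\rm Re}\sum_{1\le n<\nu}\frac{\eta_ne^{2i\beta_nh}}{1-r_ne^{2i\beta_nh}},\qquad|r_n|<1. \tag{12}
$$

The coefficients, given in Eqs. (A1) and (A3), depend on $h$ only through the evanescent modes. For noninteger $\nu$ they are constant up to $O(e^{-2qh})$, where $q=\min_{n>\nu}|\beta_n|$. The exponent is then a sum of at most two Fabry–Perot curves, with periods

$$
\Delta h_n=\frac{\lambda/2}{\sqrt{1-(n\lambda/2w)^2}}. \tag{13}
$$

The anomalous measurement in Ref. [5] had $w=20$ mm and $\lambda\approx17$ mm. The transient length is then $1/2q\approx1.7$ mm, and the periods are 9.4 mm and 16.1 mm. The basic ray period is $\lambda/2=8.5$ mm. A period mismatch is therefore expected, and Eq. (13) predicts the periods without adjustable parameters. We have not refitted the data.

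For $w\ll\lambda$ no mode propagates. As $\nu\to0$ at fixed $h/w$, Appendix A gives

$$
\kappa\sim\frac{\pi^6p'^4}{256\,\mathsf E(p)^4}\,\nu^3,\qquad
\frac hw=\frac{\mathsf K(p')-\mathsf E(p')}{2\,\mathsf E(p)}. \tag{14}
$$

Here $\mathsf K,\mathsf E$ are the complete elliptic integrals, with moduli satisfying $p^2+p'^2=1$. For a deep piston the exponent saturates at $\pi^2\nu^3/16$, far below 2.

## V. Conclusions

We have obtained the decay exponent of a piston at every width, depth, and wavelength, including the diffractive range left open in Ref. [5]. For wide pistons it reduces to a mode sum with an optimal uniform error. The ray formula is recovered at large Fresnel number, while its saturation at $\kappa=2$ does not survive at fixed frequency.

Theorems 1–4 concern the Dirichlet problem itself. Continuing the initial decay to a full exponential still relies on random-matrix universality. The periods (13) can be tested with the existing microwave setup.

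## Appendix A: Solution of the aperture equation

The form $({\rm Re}+{\rm Im})\langle\varphi,\Lambda\varphi\rangle=\int|\beta||\hat\varphi|^2$ is coercive on the aperture space. Indeed, $|\hat\varphi|^2\le w\|\varphi\|^2/2\pi$, so a small neighborhood of $\xi=\pm k$ carries at most half of $\|\varphi\|^2$.

Let $b$ be positive and diagonal on the range of $P$, and zero on that of $Q$. Then $Z_o=\Lambda+b+QY$ is coercive in the same sense, and hence invertible. On the range of $P$ define

$$
r=1-2b^{1/2}Z_o^{-1}b^{1/2},\qquad U=(Y-b)(Y+b)^{-1}. \tag{A1}
$$

The matrix $U$ is unitary, and is continuous through the poles of $Y$. With $\varphi=Z_o^{-1}(2b)^{1/2}v$, direct expansion gives $\|rv\|^2=\|v\|^2-2\|W\varphi\|^2$. Thus $\|r\|<1$. Since $Z-Z_o=2bU(1-U)^{-1}$, the finite-rank inversion formula yields

$$
Z^{-1}=Z_o^{-1}-2Z_o^{-1}b^{1/2}(1-Ur)^{-1}Ub^{1/2}Z_o^{-1}. \tag{A2}
$$

This proves existence and continuity. The argument also works if $P$ is enlarged by finitely many modes. Keeping such a $P$ and $b$ fixed shows that $Z^{-1}$ is continuous as the energy approaches any positive value from the closed upper half-plane, thresholds included.

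Now choose $b_n=\beta_n$ for $n<\nu$, so that $U={\rm diag}(e^{2i\beta_nh})$. Then

$$
{\rm Tr}(1-S)=2\,{\rm Tr}(GZ_o^{-1})-{\rm Tr}[\eta(1-Ur)^{-1}U],\qquad
\eta=4b^{1/2}Z_o^{-1}GZ_o^{-1}b^{1/2}. \tag{A3}
$$

For $\nu\le3$, reflection symmetry makes $r$ and $\eta$ diagonal. This gives Eq. (12), with $\kappa_0=(4/\nu){\rm Re\,Tr}(GZ_o^{-1})$.

As $k\to0$, the kernel of $G$ is $k^2/4+O(k^4)$, and $-iZ$ tends to a positive coercive operator $X_0$. Hence

$$
\nu\kappa=4\,{\rm Tr}[G(Z^\dagger)^{-1}GZ^{-1}]\sim k^4\alpha^2/4,\qquad\alpha=\langle1,X_0^{-1}1\rangle.
$$

By the matching condition, $X_0^{-1}1$ is the aperture value of the harmonic function that vanishes on the walls and grows as $y$. By the Poisson formula its far field is $y+\alpha y/[\pi(x^2+y^2)]$.

This function is ${\rm Im}\,\zeta$ for the Schwarz–Christoffel map $dz/d\zeta=[(\zeta^2-d^2)/(\zeta^2-p^2d^2)]^{1/2}$. Integration along the sides gives $w=2d\,\mathsf E(p)$ and $h=d[\mathsf K(p')-\mathsf E(p')]$. Expansion at infinity gives $\alpha=\pi d^2p'^2/2$. Equation (14) follows.

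## Appendix B: Proof of Theorem 1

In this appendix constants may depend on $w,h,\chi$, but not on $L$. Put $\omega=E_a-E'_b$ and

$$
V_{ab}=\int_0^w\partial_y\psi_a(x,0)\,\psi_b'(x,0)\,dx.
$$

Green's identity gives $V_{ab}^2=\omega^2\langle\psi_a,\psi_b'\rangle^2$. Extension by zero preserves both the norm and the Dirichlet energy of $\psi_a$. The squared overlaps therefore sum over $b$ to 1, and their first moment in $\omega$ vanishes. Consequently

$$
\mathcal N(1-f)=\int\chi(E)\,\frac{1+i\omega t-e^{i\omega t}}{\omega^2}\,dm_L(E,E'), \tag{B1}
$$

where $m_L=\sum_{ab}V_{ab}^2\,\delta_{E_a}\delta_{E_b'}$.

The double Laplace transform of this positive measure is

$$
\int_0^w\!\!\int_0^w[\partial_y\partial_{y'}e^{-sH}](x,x')\,e^{-s'H'}(x,x')\,dx\,dx',
$$

with both kernels evaluated on the aperture. As the other walls recede, the Dirichlet heat kernels converge locally uniformly to those of the infinite geometry. The normal derivatives converge too, by odd reflection in the flat wall and interior regularity. By the continuity theorem for Laplace transforms, $m_L$ converges vaguely to the corresponding measure $m_\infty$.

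To control high energies, note that $\sum_bV_{ab}^2/(1+E_b')$ is the squared norm of the functional $u\mapsto\int_0^wu\,\partial_y\psi_a$ on the form domain of $H'$. By the Sobolev trace inequality it is at most $C\int_0^w|\partial_y\psi_a|^2$. The sum of this bound against $\chi(E_a)$ is controlled by the heat kernel. Thus

$$
\int\chi(E)(1+E')^{-1}dm_L\le C.
$$

At fixed $t$, the fraction in Eq. (B1) is $O((1+E')^{-1})$ and its real part is $O((1+E')^{-2})$. So $1-f=O(1/\mathcal N)$, and we can pass to the limit in the real part. Since $\mathcal N\to\infty$,

$$
\lim_{L\to\infty}\mathcal N(1-M)=2\int\chi(E)\,\frac{1-\cos\omega t}{\omega^2}\,dm_\infty. \tag{B2}
$$

It remains to identify $m_\infty$. The half-plane eigenfunctions $\pi^{-1}e^{i\xi x}\sin\beta y$ give the spectral density $G(E)/\pi$ for normal derivatives on the aperture. For the perturbed problem, a source $g$ on the aperture produces a field satisfying $-iZ\varphi=g$. The resolvent restricted to the aperture is therefore $iZ^{-1}$. Stone's formula and Appendix A give, for $E,E'>0$,

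$$
dm_\infty=\pi^{-2}\,{\rm Tr}[G(E)\,{\rm Re}\,Z^{-1}(E')]\,dE\,dE'.
$$

This density is continuous and equals $\nu\kappa/4\pi^2$ on the diagonal. Divide Eq. (B2) by $t$ and use the Fejér limit $(1-\cos\omega t)/\omega^2t\to\pi\delta(\omega)$. The result is $(2\pi)^{-1}\int\chi\,\nu\kappa\,dE$. Weyl's law, $\mathcal N\sim(t_H/2\pi)\int\chi\,dE$, completes the proof. ∎

## Appendix C: Proof of Theorem 2

Scale lengths so that $w=\pi$ and $k=\nu$. By continuity we may assume that all $Y_n$ are finite.

### 1. Removing a subspace

For an invertible operator with nonnegative, trace-class real part, put $\mathcal T(Z)=2\,{\rm Tr}[({\rm Re}\,Z)Z^{-1}]$. For the piston this is ${\rm Tr}(1-S)$. If the compression $Z_V$ to a subspace $V$ of codimension $d$ is also invertible, then

$$
|\mathcal T(Z)-\mathcal T(Z_V)|\le2d. \tag{C1}
$$

To see this, extend $Z_V^{-1}$ by zero. Then $Z^{-1}g=Z_V^{-1}g$ whenever $Z^{-1}g\in V$, so the inverses differ by rank at most $d$. The associated operators (4), formed with any $W$ satisfying $W^\dagger W={\rm Re}\,Z$, are both unitary. Their difference has rank at most $d$ and norm at most 2.

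Every compression of the piston operator is invertible. It is coercive up to a finite-rank term, and it is injective because $W$ is.

We delete the at most two modes with $|n-\nu|<1$. This changes both terms in Eq. (9) by $O(1)$. From now on $j_n=|n-\nu|\ge1$. Let $\rho$ be diagonal, with $\rho_n=|\beta_n|=\sqrt{j_n(\nu+n)}$. Write

$$
\tilde Z=\rho^{-1/2}Z\rho^{-1/2}=D+K,\qquad D_n=(\beta_n+Y_n)/\rho_n,\qquad\tilde G={\rm Re}\,\tilde Z.
$$

These are bounded operators on $\ell^2$, and $\mathcal T(\tilde Z)=\mathcal T(Z)$. The matrix $K$ is complex symmetric and independent of $h$.

### 2. The size of diffraction

Matrix elements of $\Lambda$ between opposite parities vanish. For $(-1)^m=(-1)^n=\sigma$, the Fourier transforms of the sine modes give

$$
\Lambda_{mn}=\frac{2mn}{\pi^2}\int_{\mathbb R}\frac{\beta(\xi)(1-\sigma\cos\pi\xi)}{(\xi^2-m^2)(\xi^2-n^2)}\,d\xi. \tag{C2}
$$

Replace $\cos\pi\xi$ by $e^{i\pi\xi}$ in the principal-value sense. Deform the contour into the upper half-plane, with a cut along $\zeta=\nu+is$, $s>0$. The function $\beta$ equals $\sqrt{s^2-2i\nu s}$ on the left of the cut and has the opposite sign on the right. Poles at $\pm n$ occur only for $m=n$, and their half-residues contribute $\beta_n$. Hence

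$$
K_{mn}=-\frac{4i}{\pi^2}\int_0^\infty\sqrt{s^2-2i\nu s}\,(1-\sigma e^{i\pi\zeta})\,u_mu_n\,ds,\qquad
u_n=\frac{n\rho_n^{-1/2}}{\zeta^2-n^2}. \tag{C3}
$$

In each parity sector, $K$ is thus an integral of rank-one matrices.

Put $\mu=|s^2-2i\nu s|^{1/2}$. Since $|\zeta+n|\ge\max(s,\nu+n)$, we have $\mu^2\le3s|\zeta+n|$ and $n^2\le(\nu+n)^{1/2}|\zeta+n|^{3/2}$. Therefore

$$
\mu|u_n|^2\le\frac{\sqrt{3s/j_n}}{j_n^2+s^2},\qquad\mu\|u\|^2\le\frac C{1+s}. \tag{C4}
$$

For $s\ge\nu$, the bounds $|\zeta^2-n^2|\ge s^2$ and $\sum_{n<\nu}\rho_n^{-1}\le C$ also give $\mu\|Pu\|^2\le C\nu^2/s^3$. It follows that

$$
\|KP\|_1\le C\int_0^\nu\frac{ds}{1+s}+C\int_\nu^\infty\frac{\nu\,ds}{s^2}\le C\ln\nu. \tag{C5}
$$

For $n>\nu$, the real part of Eq. (C2) gives

$$
G_{nn}\le C\int_0^\nu\frac{\sqrt{\nu x}\,dx}{(j_n+x)^2}\le C\sqrt\nu\,\min(j_n^{-1/2},\nu^{3/2}j_n^{-2}).
$$

Dividing by $\rho_n\ge\sqrt{\nu j_n}$ and summing, we obtain

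$$
\|Q\tilde GQ\|_1={\rm Tr}\,Q\tilde GQ\le C\ln\nu. \tag{C6}
$$

### 3. The upper bound

Take as comparison operator

$$
Z_1=PDP+i\,{\rm Im}(Q\tilde ZQ).
$$

Its first block has real part 1. Its second block has imaginary part at least 1, because ${\rm Im}\,\Lambda\ge0$ and ${\rm Im}\,Y_n\ge\rho_n$ there. Since ${\rm Re}\,Z_1=P$,

$$
\mathcal T(Z_1)=\sum_{n<\nu}\frac2{1+i\cot\beta_nh}=\sum_{n<\nu}(1-e^{2i\beta_nh}).
$$

The difference between the two operators is

$$
J=\tilde Z-Z_1=KP+PKQ+Q\tilde GQ.
$$

By Eqs. (C5), (C6), and the symmetry of $K$, we have $\|J\|_1\le C\ln\nu$.

At most $2\|J\|_1$ singular values of $J$ exceed $1/2$. Let $V$ consist of those $v$ for which both $Pv$ and $Qv$ are orthogonal to the corresponding right singular vectors. Then $V$ has codimension at most $4\|J\|_1$, it is invariant under $P$, and $\|J_V\|\le1/2$.

Compression to $V$ preserves the two block inequalities for $Z_1$. Hence $\|Z_{1V}^{-1}\|\le1$ and $\|\tilde Z_V^{-1}\|\le2$, for every $h$. The resolvent identity gives

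$$
\mathcal T(\tilde Z_V)-\mathcal T(Z_{1V})=2\,{\rm Tr}[({\rm Re}\,J_V)\tilde Z_V^{-1}]-2\,{\rm Tr}[P\tilde Z_V^{-1}J_VZ_{1V}^{-1}],
$$

whose modulus is at most $8\|J\|_1$. Applying Eq. (C1) to both operators yields $|\mathcal T(\tilde Z)-\mathcal T(Z_1)|\le24\|J\|_1$. This proves Eq. (9).

### 4. Optimality

By recurrence of linear flow on a torus, there are depths $h\to\infty$ along which $e^{2i\beta_nh}\to1$ for all $n<\nu$. The mode sum then tends to zero.

Along this sequence all propagating $Y_n$ diverge, while $Z^{-1}$ stays bounded by Eq. (A2). The propagating components of the aperture field therefore vanish in the limit, and

$$
S\to S_0=1-2WZ_Q^{-1}W^\dagger,\qquad Z_Q=Q(\Lambda+{\rm diag}\,\beta_n)Q. \tag{C7}
$$

We must show ${\rm Re\,Tr}(1-S_0)\ge c\ln\nu$. We again delete the threshold modes, at a cost $O(1)$.

For $j=j_m$ and $j'=j_n$, Eq. (C4) gives

$$
|K_{mn}|\le\frac C{(jj')^{1/4}}\int_0^\infty\frac{\sqrt s\,ds}{(j+s)(j'+s)}=\frac{C\pi}{(jj')^{1/4}(\sqrt j+\sqrt{j'})}.
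$$

The Schur test with weights $j^{-1/2}$ shows that $\|K\|\le C$. The normalized $Z_Q$ thus has the form $\tilde G_Q+iX$, with $0\le\tilde G_Q\le C$ and $1\le X\le C$. With $R=X^{-1/2}\tilde G_QX^{-1/2}$,

$$
{\rm Re}\,\mathcal T(Z_Q)=2\,{\rm Tr}\frac{R^2}{1+R^2}\ge c\|\tilde G_Q\|_2^2.
$$

Take $m,n>\nu$ of equal parity, with $8\le j\le\nu/2$ and $j\le j'\le2j$. The element $G_{mn}$ is the part $|\xi|<\nu$ of Eq. (C2), where the integrand is nonnegative. Keep only $\nu-j<\xi<\nu-j/2$. On this interval $\beta\ge\sqrt{\nu j/2}$, each factor of the denominator has modulus at most $9\nu j$, and $1-\sigma\cos\pi\xi$ integrates to at least $j/4$.

Since $\rho_m,\rho_n\le\sqrt{6\nu j}$, we find $\tilde G_{mn}\ge c/j$. Each $m$ has at least $cj$ such partners $n$. Hence $\|\tilde G_Q\|_2^2\ge c\sum_m1/j_m\ge c\ln\nu$ for large $\nu$. ∎

## Appendix D: Proof of Theorem 3

We use van der Corput's summation lemma [14, Lemma 4.7]. If $g'$ is continuous and decreases from $B_2$ to $B_1$ on an interval, then over that interval

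$$
\sum_ne^{2\pi ig(n)}=\sum_{B_1-1/2<l<B_2+1/2}\int e^{2\pi i[g(x)-lx]}dx+O(\ln(2+B_2-B_1)).
$$

Take $g(n)=(h/w)\sqrt{\nu^2-n^2}$, write $n=\nu\sin\theta$, and restrict to $\tan\theta\le R$. The omitted modes number $O(1+\nu R^{-2})$. Thus

$$
\frac1\nu\sum_{n<\nu}e^{2i\beta_nh}=\sum_{0\le m<hR/w+1/2}\int_{\tan\theta\le R}e^{i\Phi_m}\,d(\sin\theta)+O\Big(\frac1{R^2}+\frac{1+hR/w}{\nu}\Big). \tag{D1}
$$

The same restriction changes Eq. (2) by $O(R^{-2})$, because its weights sum to at most 1. It also leaves the same values of $m$.

For each $m$, the two integrals differ by

$$
\int\min(1,2|x_m|)\,e^{i\Phi_m}d(\sin\theta)=\frac1{2\pi i\nu}\int\frac{\min(1,2|x_m|)}{x_m}\,d(e^{i\Phi_m}),
$$

since $d\Phi_m/d(\sin\theta)=2\pi\nu x_m$. The variable $x_m$ is monotone, and $\min(1,2|x|)/x$ is bounded and has bounded variation. Integration by parts bounds each difference by $C/\nu$. Their sum is within the error of Eq. (D1). Choosing $R=(\nu w/h)^{1/3}$ and using Theorem 2 gives Eq. (11).

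Now fix $w,\lambda,R$ and let $h\to\infty$. Put $\ell_m=\sqrt{h^2+m^2w^2}$ and $\tan\theta_m=mw/h$, so that $\Phi_m=2k\ell_m\cos(\theta-\theta_m)$. For $1\le m\le hR/w$, the weight in Eq. (2) confines $\theta-\theta_m$ to $O(1/h)$. The $m$th integral is therefore

$$
\frac w{2h}\cos^3\theta_m\,e^{2ik\ell_m}+O(h^{-2}).
$$

Here $d^2\ell_m/dm^2$ is bounded above and below by multiples of $1/h$. By the second-derivative test [14, Theorem 5.9], the partial sums of $e^{2ik\ell_m}$ are $O(h^{1/2})$. Partial summation shows that these terms contribute $O(h^{-1/2})$. The term $m=0$ is $O(1/h)$, and the remaining terms total at most $CR^{-2}+o(1)$. Letting $R\to\infty$ proves $\kappa_{\rm ray}\to2$. ∎

## Appendix E: Proof of Theorem 4

*Part 1.* For $\nu\le1$ no mode propagates, and $Z$ converges to a coercive operator. Hence $\kappa$ converges.

For $\nu>1$, freeze the nonpropagating $Y_n$ at their values for $h=\infty$, and let $F(h)$ be the resulting ${\rm Tr}(1-S)$. By Appendix A, $\kappa-(2/\nu){\rm Re}\,F\to0$. Since $\|r\|<1$, Eq. (A3) gives an absolutely convergent series

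$$
F(h)=c_0+\sum_{\omega>0}c_\omega e^{i\omega h}.
$$

If ${\rm Re}\,F$ had a limit, averaging it against $e^{-i\omega h}$ would give $c_\omega=0$ for all $\omega>0$. It therefore suffices to prove $F'(0)\ne0$.

Differentiate Eq. (4) for the frozen operator. Using $S^\dagger WZ^{-1}=-W(Z^\dagger)^{-1}$, we find

$$
\frac{dS}{dh}=2iSB^\dagger B,\qquad B={\rm diag}\Big(\frac{\beta_n}{\sin\beta_nh}\Big)PZ^{-1}W^\dagger.
$$

As $h\to0$, $S$ tends to $S_0$ of Eq. (C7). The identity $PYZ^{-1}=P(1-\Lambda Z^{-1})$ shows that $B\to B_0=-iP(1-\Lambda Z_Q^{-1})W^\dagger$. Thus

$$
F'(0)=-2i\sum_{n<\nu}\langle v_n,S_0v_n\rangle,\qquad v_n=B_0^\dagger s_n.
$$

Each $v_n$ is $iW$ applied to the sum of $s_n$ and a vector in the range of $Q$, so $v_n\neq0$.

For $v\ne0$ put $\varphi=Z_Q^{-1}W^\dagger v$. Then ${\rm Im}\langle v,S_0v\rangle=2\,{\rm Im}\langle\varphi,Z_Q\varphi\rangle$. This is strictly positive unless $\varphi=0$, in which case $\langle v,S_0v\rangle=\|v\|^2>0$. The terms of the sum cannot cancel, and $F'(0)\ne0$.

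*Part 2.* Apply Eq. (10) along the sequence used in Eq. (C7).

*Part 3.* Consider a nontrivial rational combination of the functions $\sqrt{\nu^2-n^2}$, and let $N$ be the largest index present. It is analytic for $\nu>N$. It is not identically zero, since its derivative diverges at $\nu=N$. So it has only countably many zeros, and there are only countably many such combinations.

Outside a countable set of $\nu$, the propagating $\beta_n$ are therefore rationally independent. By the Kronecker–Weyl theorem, the phases $2\beta_nh$ are jointly equidistributed. Approaching the point where all phases equal $\pi$ gives the bound on the upper limit. The limiting distribution over $h$ exists because $F$ is a continuous function of the phases. Finally, Eq. (10) gives

$$
\sqrt{\nu/2}\,(\kappa-2)=-\sqrt{2/\nu}\sum_{n<\nu}\cos2\beta_nh+O(\nu^{-1/2}\ln\nu),
$$

and the central limit theorem for independent uniform phases completes the proof. ∎
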